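\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\BK}{\mathsf{BK}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\pt}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\Proof}{\par\smallskip\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\par}

\title{Birational invariance of the extended B-model\\ of Calabi--Yau fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

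\begin{document}
\maketitle

\begin{abstract}
We prove that birational Calabi--Yau fourfolds have isomorphic
Barannikov--Kontsevich Frobenius manifolds, and that their Hochschild cochain
complexes are equivalent as homotopy Gerstenhaber algebras. Both statements are
predicted by the conjectural equivalence of their derived categories. In
dimension $n$ we prove the same when Hochschild cohomology is generated by
$HH^2$ up to degree $2n/3$. Without this hypothesis, the two potentials agree
to second order along the classical moduli space. For holomorphic symplectic
manifolds we compute the invariants outright.
\end{abstract}

\section{Introduction}

The B-model of a smooth projective variety $X$ can be studied at three levels,
each determining the next:
$$
\boxed{\begin{array}{c}\textsf{derived category}\\ D^b(X)\end{array}}
\longrightarrow
\boxed{\begin{array}{c}\textsf{Hochschild complex as a}\\
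\textsf{homotopy Gerstenhaber algebra}\end{array}}
\stackrel{F_\infty}{\longrightarrow}
\boxed{\begin{array}{c}F_\infty\\ \textsf{manifold}\end{array}}
$$
The second arrow is Merkulov's functor \cite{Me}. It was modelled on the
construction of Barannikov and Kontsevich \cite{BK}, which makes the extended
moduli space of a Calabi--Yau manifold into a Frobenius manifold $\BK(X)$.
Mirror Symmetry compares $\BK(X)$ with the Gromov--Witten Frobenius manifold
$\GW$ of a symplectic manifold.

A mirror partner is expected to be determined at best up to flops. So this
comparison presupposes that $\BK(X)$ is a birational invariant. Bondal--Orlov
and Kawamata \cite{BO,Ka1} conjecture more, namely that the first box is one.
Bridgeland proved their conjecture for threefolds \cite{Br}. From dimension four
on it is known only for flops of special types. For arbitrary birational
Calabi--Yau manifolds one knows the invariance of Betti and Hodge numbers
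(Batyrev and Kontsevich, see \cite{Bat,DL}), of small quantum cohomology after a
change of Novikov ring \cite{Mc}, and of the BCOV invariant \cite{FZ}. None of
these concerns the multiplication of polyvector fields. As far as we know, even
the invariance of the ring $HH^\bullet(X)$ has not been established for
fourfolds.

In this paper we prove that the second and third boxes are birational invariants
in dimension four. The proof needs neither a classification of flops nor a
Fourier--Mukai kernel.

\pt{1.1. Definition.} A {\em Calabi--Yau manifold} is a connected smooth complex
projective variety $X$ of dimension $n\geq3$ with trivial canonical bundle and
$H^1(X,\cO_X)=H^2(X,\cO_X)=0$. We write $\fg_X$ for its Dolbeault algebra of
polyvector fields, which is a differential Gerstenhaber--Batalin--Vilkovisky
(dGBV) algebra, and
$$
A^j(X)=\bigoplus_{p+q=j}H^q(X,\Lambda^pT_X)\cong HH^j(X)
$$
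for the cohomology of $\fg_X$. The choice of a holomorphic volume form affects
$\BK(X)$ only through a constant factor in the metric. Isomorphisms of Frobenius
manifolds below are understood for a suitable normalization of the volume forms.

\pt{Theorem A.} {\em Let $X$ and $X'$ be birational Calabi--Yau manifolds of
dimension at most four. Then
\begin{itemize}
\item[(i)] the formal Frobenius manifolds $\BK(X)$ and $\BK(X')$ are isomorphic,
and in particular the bigraded rings $H^\bullet(X,\Lambda^\bullet T_X)$ and
$H^\bullet(X',\Lambda^\bullet T_{X'})$ are isomorphic;
\item[(ii)] the dGBV algebras $\fg_X$ and $\fg_{X'}$ are quasi-isomorphic;
\item[(iii)] the Hochschild cochain complexes of $X$ and $X'$ are
quasi-isomorphic as homotopy Gerstenhaber algebras.
\end{itemize}}

This is a special case of a result valid in every dimension.

\pt{Theorem B.} {\em Let $X$ be a Calabi--Yau $n$-fold such that
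$$
A^j(X)\ \text{lies in the unital subalgebra generated by}\ A^2(X)
\ \text{for all}\ j\leq 2n/3. \eqno(*)
$$
Then (i)--(iii) hold for every Calabi--Yau manifold $X'$ birational to $X$.}

\smallskip
Condition $(*)$ refers neither to $X'$ nor to the birational map. It always holds
for $n\leq4$, and for $n=5$ it says that $h^{3,0}=h^{3,1}=0$. Theorem B rests on
the following unconditional statement. Let $\Phi_X$ be the potential of $\BK(X)$,
a formal function on $A(X)$. Let $J$ be the ideal of the linear subspace
$H^1(X,T_X)\subset A(X)$, which is the classical moduli space inside the extended
one.

\pt{Theorem C.} {\em For birational Calabi--Yau manifolds $X$, $X'$ of any
dimension there is a bigraded linear isomorphism $\gamma:A(X)\to A(X')$,
preserving the units and the metrics, such that}
$$
\gamma^*\Phi_{X'}\equiv\Phi_X \mod J^3 .
$$

We have not been able to remove $(*)$ when $n\geq 5$, so the general problem
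remains open. Remark 4.4 says what is missing.

The other simply connected factors in the Beauville--Bogomolov decomposition are
holomorphic symplectic. For them there is a short direct answer in all
dimensions.

\pt{Theorem D.} {\em Let $X$ be a compact K\"ahler manifold with a holomorphic
symplectic form. Then $\fg_X$ is quasi-isomorphic, as a dGBV algebra, to the ring
$H^\bullet(X,\C)$ with both differentials zero. The potential $\Phi_X$ is cubic,
and $\BK(X)\cong\GW(X)$. Statements (i)--(iii) hold for birational projective
irreducible holomorphic symplectic manifolds.}

\bigskip
Several ingredients come from earlier work. Deforming a flop along with the
variety goes back to Koll\'ar and Mori \cite{KM1} for threefolds; see \cite{dFH}
for higher dimensions and \cite{Wa} for the expectation that birational minimal
models share their moduli. The description of $\BK(X)$ by periods is due to
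Barannikov \cite{Ba}. Our use of the WDVV equations follows the first
reconstruction theorem of Kontsevich and Manin \cite{KoM}; for related
constructions of Frobenius structures from variations of Hodge structure see
\cite{HM,FP}. The step from (i) to (ii) and (iii) uses the formality theorems of
Cirici--Horel \cite{CH} (see also \cite{DC}) and of
Dolgushev--Tamarkin--Tsygan \cite{DTT}. Theorem D uses the method of
\cite{DGMS}. Formality of the underlying Lie algebra is studied for holomorphic
Poisson manifolds in \cite{Ch}, and mirror symmetry for hyperk\"ahler manifolds
on the non-extended moduli space in \cite{Ve}.

\smallskip
The plan is as follows.
\begin{description}
\item[\rm Section 2:] the potential modulo $J^3$ is expressed through the
classical variation of Hodge structure.
\item[\rm Section 3:] a birational map is spread over the whole moduli space, the
two variations are identified, and Theorem C follows.
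\item[\rm Section 4:] the rest of the potential is reconstructed, and Theorems A
and B are proved.
\item[\rm Section 5:] proof of Theorem D.
\end{description}

\section{The potential and the periods}

\pt{2.1. Polyvector fields.} Let $X$ be a compact K\"ahler $n$-fold with a
holomorphic volume form $\Omega$. The supercommutative algebra
$$
\fg=\fg_X=\bigoplus\fg^{p,q},\qquad
\fg^{p,q}=\Gamma(X,\Lambda^pT_X\otimes\Lambda^q\overline T{}^*_X),
$$
acts on the smooth forms $\cA^{\bullet,\bullet}$ by contraction and wedge
product. The map $a\mapsto a\hk\Omega$ identifies $\fg^{p,q}$ with
$\cA^{n-p,q}$. We transport the operators $\db$, $\p$ and $\db^*G$ to $\fg$,
where $G$ is the Green operator, and call them $\db$, $\Delta$ and $h$. The
operator $\Delta$ has order two and generates the Schouten bracket. By the
K\"ahler identities it anticommutes with $h$.

Put $\int a=\int_X(a\hk\Omega)\wedge\Omega$. The metric on $A=A(X)$ is
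\begin{equation}\label{metric}
\eta(a,b)=\int ab=\pm\int_X(a\hk\Omega)\wedge(b\hk\Omega),
\end{equation}
where the sign depends only on $n$ and the bidegrees.

For a Calabi--Yau manifold, Hodge symmetry and Serre duality give
$h^0(\Lambda^pT_X)=h^{n-p,0}=h^{0,p}$. Hence
\begin{equation}\label{low}
A^0=\C,\qquad A^1=0,\qquad A^2=H^1(X,T_X)=:V .
\end{equation}

\pt{2.2. The Frobenius manifold.} We recall the construction of \cite{BK,Ma}.
Choose a bihomogeneous harmonic basis $e_a\in\fg^{p_a,q_a}$ of $A$ with $e_0=1$,
and give the dual coordinate $t^a$ the bidegree $(1-p_a,1-q_a)$. Define
$\Gamma=\sum_{k\geq 1}\Gamma_{[k]}\in\fg[[t]]$ by
\begin{equation}\label{rec}
\Gamma_{[1]}=\sum_a t^ae_a,\qquad
\Gamma_{[k]}=-\frac12\,h\Delta\sum_{i+j=k}\Gamma_{[i]}\Gamma_{[j]}.
\end{equation}
Then $\Gamma$ has bidegree $(1,1)$, the terms $\Gamma_{[k]}$ with $k\geq2$ are
$\Delta$-exact, and $\db\Gamma+\frac12\Delta(\Gamma^2)=0$. The operator
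$\db_\Gamma y=\db y+\Delta(\Gamma y)-\Gamma\Delta y$ is a differential
anticommuting with $\Delta$, and
\begin{equation}\label{conj}
(\db+\Delta)(ye^\Gamma)=(\db_\Gamma y+\Delta y)\,e^\Gamma .
\end{equation}
The derivatives $\Gamma_a=\p\Gamma/\p t^a$ are killed by $\db_\Gamma$ and by
$\Delta$. They form a $\C[[t]]$-basis of the $\db_\Gamma$-cohomology, so
\begin{equation}\label{prod}
\Gamma_a\Gamma_b\equiv\sum_c c_{ab}^c(t)\,\Gamma_c \mod \Img\db_\Gamma .
\end{equation}
The theorem of Barannikov and Kontsevich says that the series
$\sum_dc^d_{ab}\,\eta_{dc}=\int\Gamma_a\Gamma_b\Gamma_c$ are the third
derivatives of a solution $\Phi$ of the WDVV equations, with flat unit $e_0$. We
take $\Phi$ without terms of order less than three. It does not depend on the
K\"ahler metric. By definition $\BK(X)=(A,\eta,e_0,\Phi)$, with the Euler field
given by the grading.

Let $Y_k$, $k\geq3$, be the Taylor coefficients of $\Phi$, viewed as
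supersymmetric $k$-linear forms on $A$. They have the following properties:
\begin{itemize}
\item[(a)] $Y_3(a,b,c)=\eta(ab,c)$, where $ab$ is a supercommutative associative
product with unit $1$;
\item[(b)] $Y_k(1,\ldots)=0$ for $k\geq4$;
\item[(c)] $Y_k(a_1,\ldots,a_k)=0$ unless $\sum_i(|a_i|-2)=2n-6$;
\item[(d)] for all $x,a,b,c,d_1,\ldots,d_l$ the sum
$$
\sum_{I\sqcup I'=\{1,\ldots,l\}}\ \sum_{u,v}\pm\,
Y_{|I|+3}(x,a,d_I,e_u)\,\eta^{uv}\,Y_{|I'|+3}(e_v,b,c,d_{I'}),
$$
taken with Koszul signs, is supersymmetric in $a$ and $b$.
\end{itemize}
Here (d) is the WDVV equation, and (c) holds because $\Gamma$ has total degree
$2$ while $\int$ has degree $-2n$.

\pt{2.3. The classical locus.} Let $X$ be Calabi--Yau. We reserve the index $i$
for basis vectors of $V$ and put $O=\C[[t^i]]$. In this subsection all series are
restricted to $V$ after the indicated derivatives have been taken. Then
$\Gamma\in\fg^{1,1}[[t^i]]$ and $\Gamma_a\in\fg^{p_a,q_a}[[t^i]]$.

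The series $\Gamma$ is the Beltrami differential of the universal deformation of
$X$. Contraction with $e^\Gamma$ is an automorphism of the algebra of forms which
takes $(1,0)$-forms to $(1,0)$-forms of the deformed complex structure. We
trivialize the de Rham cohomology of this deformation by the Gauss--Manin
connection. Let $F_t^\bullet\subset H^k(X,\C)\otimes O$ be its Hodge filtration,
and let $\overline F{}^\bullet$ be the conjugate Hodge filtration of the central
fibre. By (\ref{conj}) the form $(\Gamma_ae^\Gamma)\hk\Omega$ is closed, and we put
$$
s_a=\big[(\Gamma_ae^\Gamma)\hk\Omega\big]\in H^{n-p_a+q_a}(X,\C)\otimes O .
$$
These classes form an $O$-basis of $H^\bullet(X,\C)\otimes O$, since they give a
basis at $t=0$.

\pt{2.3.1. Lemma {\rm (cf.\ \cite{Ba})}.} {\em
\begin{itemize}
\item[(1)] $s_a$ is the only element of $F_t^{\,n-p_a}$ congruent to
$[e_a\hk\Omega]$ modulo $\overline F{}^{\,q_a+1}\otimes O$.
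\item[(2)] $\p s_a/\p t^i=\sum_bc_{ia}^b\,s_b$. In particular
$ds_0=\sum_i s_i\,dt^i$.
\end{itemize}}

\Proof (1) Write $(p,q)=(p_a,q_a)$ and $k=n-p+q$. The form
$e^\Gamma\hk(\Gamma_a\hk\Omega)$ has holomorphic degree at least $n-p$ for the
deformed structure, so $s_a\in F_t^{n-p}$. For the original structure its
components have types $(n-p-j,q+j)$ with $j\geq0$. The component with $j=0$ is
$e_a\hk\Omega+\p w$ for a form $w$ of type $(n-p-1,q)$. Subtracting
$e_a\hk\Omega+dw$ leaves a closed form of antiholomorphic degree at least $q+1$,
which proves the congruence. Uniqueness follows from
$$
H^k(X,\C)\otimes O=F_t^{n-p}\oplus(\overline F{}^{\,q+1}\otimes O).
$$
This holds at $t=0$ by the Hodge decomposition, and hence over $O$.

(2) By (\ref{prod}) there is $y$ with
$\Gamma_i\Gamma_a-\sum_bc_{ia}^b\Gamma_b=\db_\Gamma y$. Applying $\Delta$ gives
$\Delta(\Gamma_i\Gamma_a)=-\db_\Gamma\Delta y$. Put
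$\Gamma_{ia}=\p\Gamma_a/\p t^i$. Differentiating $\db_\Gamma\Gamma_a=0$ gives
$\db_\Gamma\Gamma_{ia}+\Delta(\Gamma_i\Gamma_a)=0$. So $\Gamma_{ia}-\Delta y$ is
$\db_\Gamma$-closed, and it is $\Delta$-exact.

The complex $((\Img\Delta)[[t^i]],\db_\Gamma)$ is acyclic, because its reduction
at $t=0$ is acyclic by the $\p\db$-lemma. Hence
$\Gamma_{ia}-\Delta y=\db_\Gamma\Delta z$ for some $z$, and
$$
\Gamma_{ia}+\Gamma_i\Gamma_a-\sum_bc_{ia}^b\Gamma_b
=(\db_\Gamma+\Delta)(y+\Delta z).
$$
Multiply by $e^\Gamma$ and contract with $\Omega$. The left side then represents
$\p s_a/\p t^i-\sum_b c_{ia}^bs_b$, and the right side is exact by
(\ref{conj}).\eop

\pt{2.3.2. Proposition.} {\em Let $f:\cX\to S$ and $f':\cX'\to S$ be smooth
projective families over a smooth variety, whose fibres $X$, $X'$ over $0\in S$
are Calabi--Yau $n$-folds. Assume that the Kodaira--Spencer map of $f$ at $0$ is
bijective. Let
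$$
\gamma:\bigoplus_kR^kf_*\C\longrightarrow\bigoplus_kR^kf'_*\C
$$
be an isomorphism of local systems which preserves the Hodge decomposition and
the Poincar\'e pairing of every fibre. Use $\Omega'=\gamma\Omega$ as the volume
form of $X'$. Then the induced bigraded isomorphism $\gamma:A(X)\to A(X')$
preserves units and metrics, and $\gamma^*\Phi_{X'}\equiv\Phi_X \bmod J^3$.}

\Proof Units correspond by the choice of $\Omega'$, and metrics by
(\ref{metric}). The Kodaira--Spencer map, followed by contraction with the volume
form, is the derivative of the line $F^nH^n$. Since $\gamma$ is flat and matches
these lines, the Kodaira--Spencer map of $f'$ is bijective too. Thus the formal
neighbourhood of $0$ in $S$ is the base of the universal deformations of both $X$
and $X'$.

Take the basis $e'_a=\gamma e_a$ of $A(X')$. On this formal neighbourhood we now
have two systems of coordinates, $t^i$ and $t'^i$, and two frames, $s_a$ and
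$s'_a$. Lemma 2.3.1(1) gives $s'_a=\gamma s_a$. The formula for $ds_0$ then gives
$dt'^i=dt^i$, so $t'^i=t^i$. By Lemma 2.3.1(2), $c'^{\,b}_{ia}=c^b_{ia}$ on $V$.

Hence all the derivatives $\p_i\p_a\p_b(\gamma^*\Phi_{X'}-\Phi_X)$ vanish on $V$.
A monomial of order at least three which is not in $J^3$ has the form $t^it^at^b$
times a monomial in the coordinates of $V$. So no such monomial occurs in
$\gamma^*\Phi_{X'}-\Phi_X$.\eop

\section{Birational maps in families}

\pt{3.1. Results from the minimal model program.} We use the following facts.
\begin{itemize}
\item[(M1)] A birational map between projective $\Q$-factorial terminal varieties
with nef canonical class is a composition of flops \cite{Ka2}. Each flop is a
diagram $X_\nu\to Y_\nu\leftarrow X_{\nu+1}$ of small birational morphisms of
normal projective varieties, with $X_\nu$ and $X_{\nu+1}$ terminal and
$\Q$-factorial.
\item[(M2)] For a Weil divisor $D$ on a variety $\cY$ with klt singularities, the
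algebra $\bigoplus_{m\geq0}\cO_\cY(mD)$ is finitely generated. Its $\Proj$ is a
normal variety, small over $\cY$, on which the transform of $D$ is $\Q$-Cartier
and relatively ample. This is a standard consequence of \cite{BCHM}.
\item[(M3)] If a fibre of a flat family over a smooth base has Gorenstein
canonical (equivalently, Gorenstein rational) singularities, then so does the
total space near that fibre \cite{El}.
\item[(M4)] Let $H$ be a prime Cartier divisor on a normal Gorenstein variety
$\cY$. If $H$ is normal and klt, then $(\cY,H)$ is plt near $H$. In any plt pair
with reduced boundary, the boundary is normal \cite[5.50, 5.51]{KM2}.
\end{itemize}
The intermediate varieties in (M1) may be singular even when the two ends are
smooth. Below, $(S,0)$ is a smooth connected pointed variety, which we freely
replace by an \'etale neighbourhood of $0$.

\pt{3.1.1. Lemma.} {\em Let $\cY\to S$ be flat and projective, and assume that
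the central fibre $Y$ is a Gorenstein terminal variety. Let $\rho:\cZ\to\cY$ be a
small projective birational morphism with $\cZ$ normal, which is an isomorphism
over the generic point of $Y$. Then, after shrinking $S$, the variety $\cZ$ is
flat over $S$, and its central fibre $Z$ is a normal variety, small and
birational over $Y$.}

\Proof Let $u_1,\ldots,u_r$ be local coordinates on $S$ at $0$. Let
$\cY_j\subset\cY$ and $\cZ_j\subset\cZ$ be the subschemes $u_1=\ldots=u_j=0$. We
work near the central fibres. By (M3) each $\cY_j$ is Gorenstein and canonical,
so by (M4) each pair $(\cY_j,\cY_{j+1})$ is plt.

We show by induction that $\cZ_j$ is a normal variety, birational and crepant
over $\cY_j$. This holds for $j=0$ because $\rho$ is small. If it holds for $j$,
then $\cZ_{j+1}$ is an effective Cartier divisor on $\cZ_j$, and
$$
K_{\cZ_j}+\cZ_{j+1}=\rho^*(K_{\cY_j}+\cY_{j+1}).
$$
An exceptional component of $\cZ_{j+1}$ would have discrepancy at most $-1$,
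which the plt property excludes. So $\cZ_{j+1}$ is the strict transform of
$\cY_{j+1}$, with multiplicity one. Being Cartier on a normal variety, it has no
embedded points. The displayed formula shows that $(\cZ_j,\cZ_{j+1})$ is plt, so
$\cZ_{j+1}$ is normal. It is crepant over $\cY_{j+1}$ by adjunction. This
completes the induction.

It follows that $u_1,\ldots,u_r$ is a regular sequence on $\cZ$ along $Z$, which
gives flatness. The morphism $Z=\cZ_r\to Y$ is crepant and $Y$ is terminal, so it
contracts no divisor.\eop

\pt{3.1.2. Proposition.} {\em Let $X$ and $X'$ be birational Calabi--Yau
manifolds, and let $\cX\to S$ be a smooth projective family with central fibre
$X$. Over an \'etale neighbourhood of $0$ there is a smooth projective family
$\cX'\to S$ with central fibre $X'$ which is birational to $\cX$ over $S$.}

\Proof Factor $X\dashrightarrow X'$ as in (M1). All the $X_\nu$ and $Y_\nu$ are
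isomorphic to $X$ in codimension one, so their canonical divisors are trivial.
The $Y_\nu$ are terminal because $X_\nu\to Y_\nu$ is small. Thus all these
varieties are Gorenstein with rational singularities, and
$H^2(X_\nu,\cO)=H^2(X,\cO)=0$.

Suppose that we have a flat projective family $f_\nu:\cX_\nu\to S$ with central
fibre $X_\nu$, birational to $\cX$ over $S$. After shrinking $S$ its fibres are
integral, and its total space is normal by (M3). Write $g:X_\nu\to Y=Y_\nu$ for
the contraction, and $Y^\circ\subset Y$ for the open set over which $g$ is an
isomorphism. Let $L$ be the pull-back of an ample line bundle on $Y$. Let $D$ be
the line bundle of a Cartier multiple of the strict transform of an ample divisor
on $X_{\nu+1}$. Since $H^2(X_\nu,\cO)=0$, the relative Picard scheme is smooth
along its central fibre. So, over an \'etale neighbourhood of $0$, the bundles
$L$ and $D$ extend to line bundles $\mathcal L$ and $\mathcal D$ on $\cX_\nu$.

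By Kawamata--Viehweg vanishing, $H^j(X_\nu,L^m)=0$ for $j,m>0$. Hence each
$f_{\nu*}\mathcal L^m$ is free at $0$, with fibre $H^0(X_\nu,L^m)$. After
shrinking $S$, the bundle $\mathcal L$ is therefore relatively semiample and
defines a contraction
$$
\tilde g:\cX_\nu\longrightarrow\cY=\Proj_S\bigoplus_{m\geq0}f_{\nu*}\mathcal L^m,
\qquad \tilde g_*\cO=\cO,
$$
where $\cY$ is flat over $S$ with central fibre $Y$. Over a neighbourhood of
$Y^\circ$ the morphism $\tilde g$ is finite, hence an isomorphism. In particular
it is birational.

By (M3) we may apply (M2) to the divisor class $\tilde g_*\mathcal D$ on $\cY$.
We get a small morphism $\rho:\cZ\to\cY$. It is an isomorphism near $Y^\circ$,
where this class is Cartier. By Lemma 3.1.1, $\cZ$ is flat over $S$, and its
central fibre $Z$ is normal and small over $Y$.

For a suitable $m>0$, each of $Z$ and $X_{\nu+1}$ carries a line bundle which is
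ample over $Y$ and agrees with $D^m$ over $Y^\circ$. In both varieties the
preimage of $Y^\circ$ has a complement of codimension at least two. So both are
the $\Proj$ of the same $\cO_Y$-algebra, and $Z\cong X_{\nu+1}$.

Put $\cX_{\nu+1}=\cZ$ and continue. The last family has the smooth central fibre
$X'$, so it is smooth after shrinking $S$.\eop

\pt{3.2. Proposition.} {\em Let $f:\cX\to S$ and $f':\cX'\to S$ be smooth
projective families of $n$-folds with trivial canonical bundle, birational over
$S$. Then there is an isomorphism of local systems
$\bigoplus R^kf_*\C\to\bigoplus R^kf'_*\C$ which preserves the Hodge
decomposition and the Poincar\'e pairing of every fibre.}

\Proof {\em Step 1.} We run Kontsevich's argument over the field $K=\C(S)$. Let
$\mathsf V_k$ be the category of polarizable $\Q$-variations of Hodge structure
of weight $k$, each defined on some dense Zariski open subset of $S$ and taken up
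to restriction. It is a semisimple abelian category. A smooth projective
$K$-variety $W$ defines objects $H^k(W)\in\mathsf V_k$.

The group $K_0(\mathrm{Var}_K)$ is presented by smooth projective varieties and
blow-up relations \cite{Bi}. Hence $W\mapsto\sum_k(-1)^k[H^k(W)]$ extends to a
ring homomorphism
$$
\chi:K_0(\mathrm{Var}_K)[\LL^{-1}]\longrightarrow
\bigoplus_{k\in\mathbb Z}K_0(\mathsf V_k),\qquad \chi(\LL)=[\Q(-1)].
$$
The class of a variety of dimension $d$ is a combination of classes of smooth
projective varieties of dimension at most $d$. So $\chi([W]\LL^{-j})$ involves
only weights at most $2(\dim W-j)$.

The generic fibres $X_K$ and $X'_K$ have the same relative canonical divisor on a
common resolution, namely its unique effective canonical divisor. By the change
of variables formula of motivic integration \cite{DL}, their classes agree in the
completed Grothendieck ring. This means that, for every $m$, the difference
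$[X_K]-[X'_K]$ is a combination of classes $[W]\LL^{-j}$ with $\dim W-j\leq-m$.
Therefore $\chi(X_K)=\chi(X'_K)$. By semisimplicity there are isomorphisms of
variations $\gamma_k:R^kf_*\Q\to R^kf'_*\Q$ over a dense open set $U\subset S$.

\smallskip
{\em Step 2.} The map $\pi_1(U)\to\pi_1(S)$ is onto, so each $\gamma_k$ extends
to an isomorphism of local systems on $S$. By continuity it preserves the Hodge
decompositions everywhere.

\smallskip
{\em Step 3.} For $k>n$, replace $\gamma_k$ by the inverse transpose of
$\gamma_{2n-k}$. In degree $n$, let $Q$ and $Q'$ be the intersection forms, and
define $\alpha$ by $Q'(\gamma_nu,\gamma_nv)=Q(\alpha u,v)$. Then $\alpha$ is a
flat $Q$-self-adjoint automorphism preserving the Hodge decomposition. Being
invertible, it has a square root $\beta$ which is a complex polynomial in
$\alpha$, and so has the same properties. Replace $\gamma_n$ by the isometry
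$\gamma_n\beta^{-1}$.\eop

\pt{3.3. Proof of Theorem C.} Deformations of $X$ are unobstructed by the
Bogomolov--Tian--Todorov theorem, and an ample line bundle extends to them
because $H^2(X,\cO_X)=0$. Artin algebraization gives a smooth projective family
$\cX\to S$ over a smooth variety, with central fibre $X$ and bijective
Kodaira--Spencer map at $0$. This property survives \'etale base change.

Let $\cX'\to S$ be given by Proposition 3.1.2. In each family the volume form of
the central fibre extends, since $h^{n,0}$ is constant. So after shrinking $S$
all fibres have trivial canonical bundle. Now apply Propositions 3.2 and
2.3.2.\eop

\section{Reconstruction}

The variation of Hodge structure determines the forms $Y_k$ when at most two
arguments lie outside $V$. The next lemma recovers the other values.

\pt{4.1. Lemma.} {\em Let $n\geq3$. Let $A$ be a finite-dimensional graded space
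with a metric $\eta$ and a vector $1\in A^0$, and put $V=A^2$. Let $\{Y_k\}$ and
$\{Y'_k\}$ be two systems of supersymmetric forms on $A$ satisfying (a)--(d) of
2.2. Assume that
\begin{itemize}
\item[(1)] $Y_k=Y'_k$ whenever at least $k-2$ of the arguments lie in $V$;
\item[(2)] for $j\leq 2n/3$, the space $A^j$ lies in the unital subalgebra $R$
generated by $V$ under the product defined by $Y_3$.
\end{itemize}
Then $Y_k=Y_k'$ for all $k$.}

\Proof By (1) with $k=3$, multiplication by an element of $V$ is the same
operator for the two products. Put $D_k=Y_k-Y'_k$. For $2\leq m\leq k$ consider
the statement
$$
P(k,m):\qquad D_k(a_1,\ldots,a_m,x_1,\ldots,x_{k-m})=0
\quad\text{for all } a_i\in A,\ x_j\in V.
$$
Hypothesis (1) is $P(k,2)$, and our goal is $P(k,k)$. We use induction on $k$
and, for fixed $k$, on $m$. So let $m\geq3$, and assume that $P(k,m-1)$ holds and
that $D_j=0$ for $3\leq j<k$. Fix $x_1,\ldots,x_{k-m}\in V$, and write
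$B(a_1,\ldots,a_m)$ for the left side of $P(k,m)$. We take the $a_i$ homogeneous.

\smallskip
{\em Step 1.} We claim that for $x\in V$
\begin{equation}\label{bal}
B(xa_1,a_2,a_3,\ldots,a_m)=\pm B(a_1,xa_2,a_3,\ldots,a_m).
\end{equation}
For $k=3$, both $Y_3$ and $Y'_3$ have this property with the sign $+$, by (a).

Let $k\geq4$. Then $D_3=0$, so the two products coincide. Apply (d) to
$x,a_1,a_2,a_3$ and the $k-3$ further arguments
$d=(a_4,\ldots,a_m,x_1,\ldots,x_{k-m})$. The terms in which $I$ and $I'$ are both
non-empty contain only forms $Y_j$ with $j<k$, so they are the same for the two
systems. Subtracting the two equations leaves
$$
D_k(xa_1,a_2,a_3,d)\pm D_k(x,a_1,a_2a_3,d)
=\pm D_k(xa_2,a_1,a_3,d)\pm D_k(x,a_2,a_1a_3,d).
$$
The second term on each side has $k-m+1$ arguments in $V$, so it vanishes by
$P(k,m-1)$. This proves (\ref{bal}).

\smallskip
{\em Step 2.} By (a) and (b), $B$ vanishes when one of its arguments is $1$. If
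$a_1$ is a product of elements of $V$, then (\ref{bal}) moves the factors one at
a time to the second argument and leaves $1$ in the first. By linearity and
supersymmetry, $B$ vanishes as soon as one argument lies in $R$.

\smallskip
{\em Step 3.} If no $a_i$ lies in $R$, then $|a_i|>2n/3\geq 2$ for all $i$, by
(2). Since $m\geq3$,
$$
\sum_{i=1}^m(|a_i|-2)+\sum_{j=1}^{k-m}(|x_j|-2)>3\Big(\frac{2n}3-2\Big)=2n-6 .
$$
By (c), both $Y_k$ and $Y'_k$ vanish on these arguments. Thus $B=0$.\eop

\pt{4.2. From the potential to cochains.} Raising one index turns the forms $Y_k$
into a structure on $A$ of an algebra over the hypercommutative operad
$\mathsf{Hycom}$. We use three published results. Algebras over operads are taken
without units.
\begin{itemize}
\item[(F1)] Let $\mathsf{BV}\to\mathsf{BV}/\Delta$ be the homotopy quotient of
the Batalin--Vilkovisky operad by $\Delta$. There is a quasi-isomorphism of
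operads $\mathsf{Hycom}\to\mathsf{BV}/\Delta$ \cite{KMS}.
\item[(F2)] For a compact Calabi--Yau manifold, Hodge theory extends the dGBV
structure of $\fg_X$ to a $\mathsf{BV}/\Delta$-structure. The resulting
$\mathsf{Hycom}$-algebra $\fg_X$ induces the Barannikov--Kontsevich structure on
$A(X)$ \cite{DCV,DSV,KMS}. It is formal, that is, quasi-isomorphic to $A(X)$
\cite{CH}.
\item[(F3)] On a smooth variety, the sheaf of polydifferential Hochschild
cochains is quasi-isomorphic to the sheaf of polyvector fields as a sheaf of
homotopy Gerstenhaber algebras \cite{DTT}.
\end{itemize}
By the Hochschild cochain complex of $X$ we mean the derived global sections of
the first sheaf in (F3). Its homotopy Gerstenhaber structure is the one
considered in \cite{DTT}, with the universal choices fixed once for all
varieties.

\pt{4.3. Proofs of Theorems A and B.} Assume $(*)$, and identify $A(X')$ with
$A(X)$ by the map $\gamma$ of Theorem C. The congruence modulo $J^3$ is
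hypothesis (1) of Lemma 4.1, and $(*)$ is hypothesis (2). Hence
$\gamma^*\Phi_{X'}=\Phi_X$. Since $\gamma$ also preserves the bigrading, the unit
and the metric, this proves (i).

In particular $A(X)\cong A(X')$ as $\mathsf{Hycom}$-algebras. By (F2), $\fg_X$
and $\fg_{X'}$ are quasi-isomorphic $\mathsf{Hycom}$-algebras. In characteristic
zero, restriction along a quasi-isomorphism of operads is an equivalence between
the homotopy categories of algebras \cite{Hi}. So by (F1) they are
quasi-isomorphic over $\mathsf{BV}/\Delta$, and hence over $\mathsf{BV}$. This is
(ii).

The Gerstenhaber algebra $\fg_X$ computes the derived global sections of the
sheaf of polyvector fields. So (iii) follows from (ii) and (F3), and Theorem B is
proved.

If $n\leq4$, then $2n/3<3$, and $(*)$ holds by (\ref{low}). This proves
Theorem A.\eop

\pt{4.4. Remark.} For $n=5$ the only further degree in $(*)$ is three, and
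$\dim A^3=h^{3,0}+2h^{3,1}$. When $h^{3,1}\neq0$, there is room for couplings
such as
$$
H^2(T_X)\otimes H^1(\Lambda^2T_X)\otimes H^2(\Lambda^2T_X)\longrightarrow\C ,
$$
none of whose arguments need lie in $R$. Our argument does not compare them. To
do so by the present method, one would need a version of Proposition 3.2 for
deformations in non-classical directions.

\section{Holomorphic symplectic manifolds}

\pt{5.1. A third differential.} Let $\sigma$ be a holomorphic symplectic form on
a compact K\"ahler manifold $X$ of dimension $n=2m$, and put
$\Omega=\sigma^m/m!$. We use a Ricci-flat K\"ahler metric, for which $\sigma$ is
parallel.

The isomorphism $T_X\cong\Omega^1_X$ given by $\sigma$ identifies $\fg_X$ with
$\cA^{\bullet,\bullet}$ as an algebra. This identification and the one in 2.1 are
both parallel. So $\db$ and $h$ become the usual operators $\db$ and $\db^*G$ on
forms, and the $e_a$ become harmonic forms. The trace $\int$ becomes a non-zero
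multiple of $\int_X$. In Darboux coordinates one sees that $\Delta$ becomes, up
to sign, Koszul's operator $\iota\,\p-\p\,\iota$, where $\iota$ is contraction
with $\sigma^{-1}$.

Thus $\fg_X$ acquires an additional derivation $\p$, and
\begin{equation}\label{key}
\Delta(\Ker\p)\subset\Img\p .
\end{equation}

\pt{5.2. Proof of Theorem D.} By the $\p\db$-lemma, the maps
$$
(\cA^{\bullet,\bullet},\db)\longleftarrow(\Ker\p,\db)\longrightarrow
(\Ker\p/\Img\p,\,0)\cong H^\bullet(X,\C)
$$
are quasi-isomorphisms of differential algebras \cite{DGMS}. By (\ref{key}), the
middle term is stable under $\Delta$, and the right arrow kills its image under
$\Delta$. So both arrows are morphisms of dGBV algebras. This is the first
assertion.

Next, $\Gamma_{[1]}$ is harmonic, hence $\p$-closed. Suppose that
$\Gamma_{[1]},\ldots,\Gamma_{[k-1]}$ are $\p$-closed. Then so are their products.
Since $h$ anticommutes with $\p$, formulae (\ref{rec}) and (\ref{key}) show that
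$\Gamma_{[k]}$ is $\p$-exact. By induction, every $\Gamma_a-e_a$ is $\p$-exact,
and Stokes' theorem gives
$$
\int\Gamma_a\Gamma_b\Gamma_c=\int e_ae_be_c .
$$
So $\Phi_X$ is cubic. After rescaling $\sigma$, the Frobenius manifold $\BK(X)$
is the constant one attached to the Frobenius algebra $H^\bullet(X,\C)$.

The same is true of $\GW(X)$, for a familiar reason. The metric is
hyperk\"ahler, and its sphere of K\"ahler forms joins $\omega$ to $-\omega$
through symplectic forms. A non-zero curve class with a non-zero Gromov--Witten
invariant would have positive area for both, so there is no such class.

Finally, birational projective irreducible holomorphic symplectic manifolds are
deformation equivalent \cite{Hu}. They therefore have isomorphic cohomology
rings, and by the same reference the isomorphism can be chosen to preserve the
Hodge structures. Statements (i) and (ii) follow from what we have just proved,
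and (iii) follows from (F3).\eop

\end{document}
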